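\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact counts and sharp bounds for the zeros created by adding a pole to a rational harmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(z)$ be rational of degree at least two, and let $z_0$ be a zero of $R(z)-\conj z$ at which the first non-vanishing derivative of $R(z)$ has order $n-1\ge 2$. S\`ete, Luce and Liesen showed that adding $\eps/(z-z_0)$ with small $\eps>0$ creates at least $2n$ zeros near $z_0$. They conjectured that the number is exactly $2n$, and asked how small $\eps$ has to be. We prove the conjecture and find the best possible bound on $\eps$ in terms of the leading Taylor coefficient and a bound for $R(z)-\conj{z_0}$ on a disk. For small $\eps$ we also count all zeros of the perturbed function, at an arbitrary $z_0$ and without assumptions on regularity or on the behavior at infinity.
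\end{abstract}

\section{Introduction}

We study the zeros of rational harmonic functions $f(z)=R(z)-\conj z$, where $R(z)$ is rational of degree $d\ge2$. In gravitational microlensing these zeros are the images of a light source, and the poles of $R(z)$ are the deflecting masses~\cite{KN08}. Khavinson and Neumann~\cite{KN06} proved that there are at most $5(d-1)$ zeros, and $R(z)$ is called \emph{extremal} if this number is attained. Rhie~\cite{Rhie} obtained extremal functions by placing a small mass at the center of a regular polygon of equal masses.

S\`ete, Luce and Liesen~\cite{SLL} discovered that the effect behind this construction does not depend on symmetry. Suppose that $f(z_0)=0$ and that the first non-vanishing derivative of $R(z)$ at $z_0$ has order $n-1\ge2$. Their main result \cite[Theorem~3.1]{SLL} states that for sufficiently small $\eps>0$ the function
\begin{equation}\label{eq:F}
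F(z)=f(z)+\frac{\eps}{z-z_0}
\end{equation}
has at least $2n$ zeros near $z_0$. It assumes that $f(z)\to\infty$ for $z\to\infty$, it determines the sense of the new zeros if $F(z)$ is regular, and it counts the remaining zeros if $f(z)$ is regular. Lower bounds for other points $z_0$ are given in \cite[Theorem~3.14]{SLL}. Two problems are posed in \cite[Section~5]{SLL} and again in \cite{SLLb}:
\begin{itemize}
\item[(1)] Show that these lower bounds are equalities for small $\eps$.
\item[(2)] Quantify the admissible $\eps$, and explain why larger $\eps$ may create more than $2n$ zeros.
\end{itemize}

This paper addresses both problems. Theorem~\ref{thm:main} gives an explicit $\eps_0$ such that \emph{exactly $2n$ zeros, all regular, are created for $0<\eps<\eps_0$}. The number $\eps_0$ depends on $n$, on the leading Taylor coefficient, and on a disk together with a bound for $R(z)-\conj{z_0}$ on it. It is \emph{best possible for every choice of these data}. Theorem~\ref{thm:general} treats all $R(z)$ and all $z_0$ for small $\eps$. If $z_0$ is not a pole, the number of zeros near $z_0$ is
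\[
2n-1-\ind(z_0;f),
\]
where $n$ is the order of the zero of $(z-z_0)(R(z)-\conj{z_0})$ at $z_0$. This includes singular zeros. The theorem also counts the zeros that emerge from the other zeros of $f(z)$ and from infinity.

To our knowledge, exact counts and sharp bounds on $\eps$ were previously confined to special functions, notably Rhie's lenses~\cite{LSL14}; see also \cite{BHJR} for a displaced central mass. The effect of adding a constant instead of a pole is analyzed in \cite{LZ,SZ}. Our starting point is to multiply the equation by $z-z_0$. This is done for model functions in \cite{BHJR,SLL}, and Luce and S\`ete~\cite{LS} use it to bound the index of a singular zero. We apply it to $F(z)$ itself, without truncating a series. The use of the Schwarz--Pick lemma follows the classical treatment of starlikeness of bounded functions, which goes back to Dieudonn\'e~\cite{Dieu}.

Section~\ref{sec:background} collects the tools we need. Section~\ref{sec:count} contains the two main theorems and their proofs. In Section~\ref{sec:examples} we give examples and prove results on complex residues and on poles of higher order, which were discussed informally in \cite{SLL}. Section~\ref{sec:conclusions} lists what remains open.

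\section{Mathematical background}\label{sec:background}

Throughout, $f(z)=R(z)-\conj z$ with $R(z)$ rational and $\deg(R)\ge2$. By \cite{KN06} such a function has finitely many zeros. The open disk with center $z_0$ and radius $r$ is denoted by $D(z_0,r)$.

\begin{defn}
A zero $z_0$ of $f(z)$ is \emph{sense-preserving}, \emph{singular} or \emph{sense-reversing} if $|R'(z_0)|$ is greater than, equal to or less than $1$, respectively. A zero that is not singular is \emph{regular}, and $f(z)$ is \emph{regular} if all its zeros are.
\end{defn}

For a function $g$ that is continuous and nonzero on a closed curve $\Gamma$, the \emph{winding} $V(g;\Gamma)$ is the change of $\arg g$ along $\Gamma$ divided by $2\pi$. It does not change under sufficiently small perturbations of $g$. If $g$ is continuous and nonzero in a punctured neighborhood of $z_0$, the \emph{index} $\ind(z_0;g)$ is the winding on a small positively oriented circle around $z_0$. It is $0$ if $g$ is also continuous and nonzero at $z_0$.

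\begin{thm}[Argument principle; {\cite[Theorem~2.6]{SLL}}]
Let $g$ be continuous and nonzero on and inside a positively oriented Jordan curve $\Gamma$, except at finitely many interior points. Then $V(g;\Gamma)$ is the sum of the indices of $g$ at these points.
\end{thm}

\begin{prop}[{\cite[Proposition~2.7]{SLL}, \cite[Theorem~3.1]{LS}}]\label{prop:index}
The index of $f(z)$ is $+1$ at a sense-preserving zero, $-1$ at a sense-reversing zero, and $-k$ at a pole of order $k$. At a singular zero it is $-1$, $0$ or $+1$.
\end{prop}

For $0<a<1$ we write
\[
b_\pm(t)=\frac{a\pm t}{1\pm at},
\]
and for $a=1$ we set $b_\pm(t)\equiv1$.

\begin{lem}[Schwarz--Pick; {\cite[Section~I.1]{Garnett}}]\label{lem:SP}
Let $G$ be analytic in $D(0,1)$ with $|G|\le1$ and $|G(0)|=a>0$. Then for $|w|=t<1$,
\[
b_-(t)\le|G(w)|\le b_+(t),\qquad |G'(w)|\le\frac{1-|G(w)|^2}{1-t^2}.
\]
\end{lem}

\section{Counting the zeros created by a pole}\label{sec:count}

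Let $z_0$ be a sense-reversing zero of $f(z)$, and write
\begin{equation}\label{eq:taylor}
R(z)-\conj{z_0}=c\,(z-z_0)^{n-1}+O((z-z_0)^n),\qquad c\ne0,\quad n\ge2.
\end{equation}
The setting of \cite[Theorem~3.1]{SLL} is the case $n\ge3$. Choose any $\rho,M>0$ with
\begin{equation}\label{eq:bound}
|R(z)-\conj{z_0}|\le M\rho\quad\text{in }D(z_0,\rho),\qquad\text{and set}\quad a=\frac{|c|\rho^{n-2}}{M}.
\end{equation}
The Schwarz lemma gives $0<a\le1$. If $n=2$, then $Ma=|c|<1$, and $a<1$ because $R(z)$ is not linear. We call parameters $(n,\rho,M,a)$ with these properties \emph{admissible}. Define
\[
\psi_\pm(t)=t^2-Mt^nb_\pm(t).
\]
Let $t_+\in(0,1]$ be the point where $\psi_+$ attains its maximum on $[0,1]$; it is unique by Lemma~\ref{lem:unimodal} below. Let $t_-$ be the smaller root of
\begin{equation}\label{eq:tminus}
n(a-t)(1-at)=(1-a^2)\,t .
\end{equation}
Thus $0<t_-<a$ if $a<1$, and $t_-=1$ if $a=1$. Finally, set
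\[
\sigma=\rho t_+,\qquad \eps_+=\rho^2\psi_+(t_+),\qquad
\eps_-=\begin{cases}\rho^2\psi_-(t_-),&t_-<t_+,\\ \infty,&t_-\ge t_+.\end{cases}
\]
Both $\eps_+$ and $\eps_-$ are positive.

\begin{thm}\label{thm:main}
Assume \eqref{eq:taylor} and \eqref{eq:bound} at a sense-reversing zero $z_0$, and let $\eps_0=\min\{\eps_-,\eps_+\}$. The function $F(z)$ in \eqref{eq:F} has the following properties.
\begin{itemize}
\item[(i)] If $0<\eps<\eps_0$, then $F(z)$ has exactly $2n$ zeros in $D(z_0,\sigma)$. Of these, $n$ are sense-preserving and satisfy $|z-z_0|<\sqrt\eps$, and $n$ are sense-reversing and satisfy $|z-z_0|>\sqrt\eps$.
\item[(ii)] If $0<\eps<\eps_+$, then $F(z)$ has at least $2m\ge2n$ zeros in $D(z_0,\sigma)$, where $m-1$ is the number of solutions of $R(z)=\conj{z_0}$ in $D(z_0,\sqrt\eps)$, counted with multiplicity.
\item[(iii)] The bound $\eps_0$ in (i) is best possible for all admissible parameters. More precisely, consider
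\[
R_\pm(z)=\conj{z_0}+M\rho\,\Big(\frac{z-z_0}{\rho}\Big)^{n-1}b_\pm\Big(\frac{z-z_0}{\rho}\Big).
\]
If $\eps_-\le\eps_+$ and $R=R_-$, then in $D(z_0,\sigma)$ the function $F(z)$ has a singular zero for $\eps=\eps_-$, and at least $2n+2$ zeros for $\eps_-<\eps<\eps_+$. If $\eps_+<\eps_-$ and $R=R_+$, then it has at most $2n-1$ zeros there for $\eps=\eps_+$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Both cases in (iii) occur. If $a=1$ and $nM\ge2$, then
\[
\eps_0=\eps_+=\rho^2\,\tfrac{n-2}{n}\big(\tfrac{2}{nM}\big)^{\frac{2}{n-2}},
\]
which is the threshold found in \cite[Lemma~3.4]{SLL} for the truncated function. If $a\to0$ with $n,\rho,M$ fixed, then $\eps_0=\eps_-\sim\big(\tfrac{n}{n+1}a\rho\big)^2$.
\item For $n\ge3$ we have $\eps_+\ge\rho^2\max_{[0,1]}(t^2-Mt^n)>0$. So the lower bound $2n$ holds on a range of $\eps$ that is independent of $c$, whereas the exact count does not.
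\item For $n\ge3$, \eqref{eq:Phi} and \eqref{eq:lower} below show that the zeros in (i) satisfy $|z-z_0|=\sqrt\eps+O(\eps^{(n-1)/2})$. For small $\eps$ they therefore lie in the two annuli of \cite[Theorem~3.1]{SLL}.
\end{enumerate}
\end{rem}

We prove (i) and (ii) in Section~\ref{sec:near} and (iii) in Section~\ref{sec:sharp}. The zeros away from $z_0$ and arbitrary points $z_0$ are treated in Sections~\ref{sec:away} and~\ref{sec:arbitrary}. The following notation is used for every $z_0\in\C$. We put $w=z-z_0$ and
\[
h(w)=w\,(R(z_0+w)-\conj{z_0}),\qquad \Phi(w)=|w|^2-h(w).
\]
Then
\begin{equation}\label{eq:Phi}
wF(z_0+w)=\eps-\Phi(w).
\end{equation}
Hence the zeros of $F(z)$ other than $z_0$ correspond to the solutions $w\neq0$ of $\Phi(w)=\eps$, and we identify the two. The Jacobian of $\Phi$ is
\[
J(w)=|\conj w-h'(w)|^2-|w|^2=|h'(w)|^2-2\re(wh'(w)).
\]

\begin{lem}\label{lem:sense}
A solution $w\ne0$ of $\Phi(w)=\eps$ is a sense-preserving, singular or sense-reversing zero if $J(w)>0$, $J(w)=0$ or $J(w)<0$, respectively. Moreover, along an arc on which $h$ is real and $h'\ne0$, parametrized by $\tau=h(w)$, we have $d\Phi/d\tau=-J/|h'|^2$.
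\end{lem}

\begin{proof}
The derivative of the analytic part of $F(z)$ is
\[
R'(z)-\frac{\eps}{w^2}=\frac{wh'(w)-h(w)-\eps}{w^2}=\frac{h'(w)-\conj w}{w},
\]
which gives the first claim. The second follows from $dw/d\tau=1/h'$, since then $d\Phi/d\tau=2\re(\conj w/h')-1$.
\end{proof}

\subsection{Behavior near $z_0$ (Proof of (i) and (ii) in Theorem~\ref{thm:main})}\label{sec:near}

We begin with a lower bound in which $z_0$ need not be a zero of $f(z)$.

\begin{prop}\label{prop:lower}
Let $z_0\in\C$ and $\eps,r>0$. Suppose that $R(z)$ has no pole in $|w|\le r$ and that $\re\Phi(w)>\eps$ for $|w|=r$. If for some $t\in(0,r)$ the equation $h(w)=t^2-\eps$ has $m$ solutions in $|w|<t$, counted with multiplicity, then $F(z)$ has at least $2m$ distinct zeros in $D(z_0,r)$.
\end{prop}

\begin{proof}
After increasing $t$ slightly, we may assume that $F$ has no zero on $|w|=t$. By Hurwitz's theorem this does not decrease $m$. On this circle $\eps-\Phi$ coincides with the analytic function $h+\eps-t^2$, so its winding is $m$. On $|w|=r$ it has negative real part, so its winding is $0$. By \eqref{eq:Phi} the function $\eps-\Phi$ has the same zeros as $F$, with the same indices. These indices add up to $m$ in $|w|<t$ and to $-m$ in $t<|w|<r$. Each has modulus at most $1$ by Proposition~\ref{prop:index}.
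\end{proof}

In the remainder of this section and in Section~\ref{sec:sharp} we assume $z_0=0$ and $\rho=1$. This is achieved by replacing $R(z)$ with $(R(z_0+\rho w)-\conj{z_0})/\rho$ and $\eps$ with $\eps/\rho^2$. By the Schwarz lemma,
\[
h(w)=Mw^nG(w),\qquad |G|\le1\text{ in }D(0,1),\qquad |G(0)|=a.
\]
Lemma~\ref{lem:SP} and continuity give
\begin{equation}\label{eq:lower}
\re\Phi(w)\ge\psi_+(|w|),\qquad |w|\le1.
\end{equation}
In particular $\re\Phi\ge\eps_+$ on $|w|=t_+$. Since $\eps_+<t_+^2$, Proposition~\ref{prop:lower} with $r=t_+$ and $t=\sqrt\eps$ proves (ii).

For (i) we show that the sense of each zero is determined by its side of the circle $|w|=\sqrt\eps$. This rests on two elementary lemmas. For $-1<x<1$ let $B_x(s)=(x+s)/(1+xs)$, let $B_1\equiv1$, and put
\[
\Psi_x(s)=s^2-Ms^nB_x(s),\qquad Q(t,b)=nb+t\,\frac{1-b^2}{1-t^2}.
\]
Then $\psi_+=\Psi_a$. Since $B_x'(s)=(1-B_x(s)^2)/(1-s^2)$, we have
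\begin{equation}\label{eq:Psiprime}
\Psi_x'(s)=s\,\big(2-Ms^{n-2}Q(s,B_x(s))\big),\qquad 0<s<1.
\end{equation}

\begin{lem}\label{lem:unimodal}
Let $-1<x\le a$ and $0<t<1$. If $\Psi_x'(t)\le0$, then $\Psi_x$ is strictly decreasing on $[t,1]$. In particular, $\psi_+$ is strictly increasing on $[0,t_+]$ and strictly decreasing on $[t_+,1]$.
\end{lem}

\begin{proof}
Let $q(s)=Q(s,B_x(s))=nB_x(s)+sB_x'(s)$. The assumption and \eqref{eq:Psiprime} give $q(t)>0$. If $x<1$, then
\[
q'(s)=B_x'(s)\Big(n+1-\frac{2xs}{1+xs}\Big)>0.
\]
If $x=1$, then $a=1$, hence $n\ge3$, and $q\equiv n$. In both cases $s^{n-2}q(s)$ is strictly increasing for $s\ge t$, and so $\Psi_x'<0$ on $(t,1)$. For the last claim, note that $\psi_+'(s)>0$ for small $s>0$, because $n\ge3$ or $Ma<1$.
\end{proof}

\begin{lem}\label{lem:key}
Let $0<t<t_+$ and $0\le b\le b_+(t)$, and suppose that $t^2-Mt^nb\le\eps_+$.
\begin{itemize}
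\item[(a)] We have $Mt^{n-2}Q(t,b)<2$.
\item[(b)] If also $b\ge b_-(t)$ and $t^2-Mt^nb<\eps_-$, then $t(1-b^2)<nb(1-t^2)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $x=(b-t)/(1-bt)$, so that $B_x(t)=b$. Since $B_x(s)$ increases with $x$ for $s<1$, we have $-1<x\le a$ and $\Psi_x\ge\psi_+$ on $[0,1]$. If (a) fails, then $\Psi_x'(t)\le0$ by \eqref{eq:Psiprime}. Lemma~\ref{lem:unimodal} then yields the contradiction
\[
t^2-Mt^nb=\Psi_x(t)>\Psi_x(t_+)\ge\psi_+(t_+)=\eps_+ .
\]

(b) For $0<s<1$ define $\beta=\beta(s)\in(0,s)$ by
\begin{equation}\label{eq:beta}
\frac{n\beta}{1-\beta^2}=\frac{s}{1-s^2},
\end{equation}
and let $\chi(s)=s^2-Ms^n\beta(s)$. Differentiating \eqref{eq:beta} gives
\[
0<\beta'(s)=\frac{1-\beta^2}{1-s^2}\cdot\frac{\beta(1+s^2)}{s(1+\beta^2)}\le\frac{1-\beta^2}{1-s^2},
\]
and therefore $\chi'(s)\ge s\,(2-Ms^{n-2}Q(s,\beta(s)))$. As $\beta(s)<s\le b_+(s)$, part (a) shows that
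\begin{equation}\label{eq:chi}
\chi'(s)>0\quad\text{whenever }0<s<t_+\text{ and }\chi(s)\le\eps_+ .
\end{equation}

Suppose that (b) fails. Then $b_-(t)\le b\le\beta(t)<1$, and in particular $a<1$. The function $b_-$ is strictly decreasing and $\beta$ is increasing. From
\[
\frac{b_-(s)}{1-b_-(s)^2}=\frac{(a-s)(1-as)}{(1-a^2)(1-s^2)}
\]
and \eqref{eq:tminus} we see that they agree at $t_-$. Hence $t_-\le t<t_+$ and $\eps_-=\chi(t_-)$. Since $\chi(t)\le t^2-Mt^nb$, we have $\chi(t)<\chi(t_-)$ and $\chi(t)\le\eps_+$. Let $s$ be the smallest point of $(t_-,t]$ with $\chi(s)=\chi(t)$. Then $\chi'(s)\le0$, which contradicts \eqref{eq:chi}.
\end{proof}

The next result includes the endpoint $\eps=\eps_+$, which is needed in Section~\ref{sec:sharp}.

\begin{prop}\label{prop:exact}
Let $0<\eps\le\eps_+$ and $\eps<\eps_-$. Let $\sqrt\eps<r\le t_+$ be such that $F$ has no zero on $|w|=r$, and let $V_r$ be the winding of $\eps-\Phi$ on this circle. Then the zeros of $F$ in $|w|<r$ are exactly $n$ sense-preserving zeros in $|w|<\sqrt\eps$ and $n-V_r$ sense-reversing zeros in $\sqrt\eps<|w|<r$.
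\end{prop}

\begin{proof}
Consider a point $w$ with $0<t=|w|<t_+$ and $t^2-|h(w)|\le\eps$, and put $b=|G(w)|$. Lemma~\ref{lem:SP} gives $b_-(t)\le b\le b_+(t)$ and
\[
|h(w)|=Mt^nb,\qquad |wh'(w)-nh(w)|=Mt^{n+1}|G'(w)|\le Mt^{n+1}\,\frac{1-b^2}{1-t^2}.
\]
Both parts of Lemma~\ref{lem:key} apply, and at $w$ they yield
\begin{equation}\label{eq:two}
n|h|+|wh'-nh|<2t^2,\qquad |wh'-nh|<n|h| .
\end{equation}
In particular $h(w)\ne0$. This holds for all $w$ with $0<|w|\le\sqrt\eps$. On the circle $|w|=\sqrt\eps$ we have $\eps-\Phi=h$. So $F$ has no zero on this circle, and the winding of $\eps-\Phi$ on it is $n$.

Now let $w$ be a zero of $F$ with $t=|w|<t_+$. Then $h(w)=t^2-\eps$ is real, and \eqref{eq:two} holds at $w$. If $t<\sqrt\eps$, then $h(w)<0$, and the second inequality gives $\re(wh')<0$. Thus $J(w)>0$. If $t>\sqrt\eps$, then $h(w)>0$, and
\[
|wh'-t^2|\le|nh-t^2|+|wh'-nh|<t^2 .
\]
Here we used the first inequality in \eqref{eq:two} if $nh\ge t^2$, and the second if $nh<t^2$. Thus $J(w)<0$.

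By Lemma~\ref{lem:sense}, all zeros in $|w|<\sqrt\eps$ are sense-preserving and all zeros in $\sqrt\eps<|w|<r$ are sense-reversing. The argument principle for $\eps-\Phi$ gives their numbers.
\end{proof}

For $0<\eps<\eps_0$ we take $r=t_+$. By \eqref{eq:lower} the function $\eps-\Phi$ has negative real part on $|w|=t_+$, so $V_r=0$. This proves (i).

\subsection{Sharpness (Proof of (iii) in Theorem~\ref{thm:main})}\label{sec:sharp}

For admissible parameters the functions $R_\pm$ have degree at least two and satisfy \eqref{eq:taylor} and \eqref{eq:bound} with these parameters. They correspond to $h(w)=Mw^nb_\pm(w)$, so that $\Phi=\psi_\pm$ on $[0,1]$.

Let $\eps_-\le\eps_+$ and $R=R_-$. Then $t_-<t_+$ and $a<1$. For $0<s<1$,
\[
h'(s)=Ms^{n-1}\,\frac{n(a-s)(1-as)-(1-a^2)s}{(1-as)^2}.
\]
So $h'(t_-)=0$, and $h$ is strictly decreasing on $[t_-,a]$. In particular $J(t_-)=0$, and $t_-$ is a singular zero of $F$ for $\eps=\eps_-$.

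Now let $\eps_-<\eps<\eps_+$. Choose $\xi\in(t_-,a)$ so close to $t_-$ that $\xi^2-h(\xi)<\eps$, and put $\tau=h(\xi)\in(0,h(t_-))$. On $|w|=t_-$ we have $|h|\ge h(t_-)>\tau$ by Lemma~\ref{lem:SP}. By Rouch\'e's theorem, $h(w)=\tau$ has $n$ solutions in $|w|<t_-$, and $\xi$ is a further one. The number $t=\sqrt{\eps+\tau}$ satisfies
\[
\xi^2<t^2<\eps_++Mt_+^nb_+(t_+)=t_+^2 .
\]
Proposition~\ref{prop:lower} with $r=t_+$ now gives at least $2n+2$ zeros.

Finally, let $\eps=\eps_+<\eps_-$ and $R=R_+$. Choose $r\in(\sqrt\eps,t_+)$ such that $F$ has no zero in $r\le|w|<t_+$. From $\psi_+(r)<\eps$ we get $0<r^2-\eps<h(r)$. Thus the analytic function $h+\eps-r^2$ has a zero in $(0,r)$, and $V_r\ge1$. By Proposition~\ref{prop:exact} there are at most $2n-1$ zeros in $D(0,t_+)$. This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
If $t_+<1$, the missing zero in the last case does not merely leave the disk. We have $h'(t_+)=2t_+$, so $t_+$ is a singular zero for $\eps=\eps_+$. Near $t_+$ the function $h$ is real only on the real axis, where $\Phi\le\eps_+$. Hence there is no zero near $t_+$ for $\eps>\eps_+$.
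\end{rem}

\subsection{Behavior away from $z_0$}\label{sec:away}

We return to the original variables. Under the assumptions of \cite[Theorem~3.1~(iii)]{SLL}, the other zeros persist until one of them becomes singular. The first such $\eps$ can be read off the set $\{J=0\}$, which does not depend on $\eps$.

\begin{prop}\label{prop:away}
In the setting of Theorem~\ref{thm:main}, let $f(z)$ be regular with $f(z)\to\infty$ for $z\to\infty$. Let $\eps_1\le\infty$ be the infimum of the positive real values of $\Phi$ on $\{|w|\ge\sigma: J(w)=0\}$. Then $\eps_1>0$. For $0<\eps<\min\{\eps_+,\eps_1\}$ the zeros of $F(z)$ outside $D(z_0,\sigma)$ are regular, and there are as many of each sense as for $f(z)$.
\end{prop}

\begin{proof}
Since $|\Phi|\to\infty$ at the poles and at infinity, the set $K=\{|w|\ge\sigma:|\Phi(w)|\le\eps_+\}$ is compact. By regularity, $\Phi$ and $J$ have no common zero in $K$, so $\eps_1>0$. For $0\le\eps<\min\{\eps_+,\eps_1\}$, the solutions of $\Phi=\eps$ with $|w|\ge\sigma$ lie in $K$, satisfy $J\ne0$, and avoid $|w|=\sigma$ by \eqref{eq:lower}. By the inverse function theorem, the numbers of solutions with $J>0$ and with $J<0$ are locally constant in $\eps$, and hence constant.
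\end{proof}

\subsection{Perturbation at arbitrary points}\label{sec:arbitrary}

Now $z_0\in\C$ is arbitrary, and we assume nothing about $f(z)$ beyond $\deg(R)\ge2$. For real $\eps$ all solutions of $\Phi=\eps$ lie on the fixed curve $\im h=0$. We count them branch by branch.

The rational function $h$ is not constant, and $\Phi(w)=-wf(z_0+w)$ has finitely many zeros. Let $\zeta$ be one of them, and let $p\ge1$ be the multiplicity with which $h$ takes the value $|\zeta|^2$ at $\zeta$. There is a conformal map $\omega$ near $0$ with $\omega(0)=\zeta$ and $h(\omega(s))=|\zeta|^2+s^p$. Near $\zeta$, the function $h$ is real exactly on the $2p$ arcs $s\mapsto\omega(se^{i\pi j/p})$ with $s\ge0$ and $0\le j<2p$. On the $j$-th arc $\Phi$ equals
\begin{equation}\label{eq:phij}
\phi_j(s)=|\omega(se^{i\pi j/p})|^2-|\zeta|^2-(-1)^js^p .
\end{equation}
This is a convergent real power series with $\phi_j(0)=0$, and it does not vanish identically because $\zeta$ is an isolated zero. We define $\nu(z_0+\zeta)$ as the number of $j$ for which the first nonzero coefficient of $\phi_j$ is positive.

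We call $R(z)$ \emph{exceptional} if for $z\to\infty$
\begin{equation}\label{eq:infty}
R(z)=\alpha_1z+\alpha_0+\frac{\alpha_{-1}}{z}+O(z^{-2}),\qquad |\alpha_1|=1,
\end{equation}
with $\alpha_0+\alpha_1\conj{\alpha_0}=0$ and $\re\alpha_{-1}=0$. A point lens with external shear is never exceptional, since there $\alpha_{-1}$ is the total mass.

\begin{thm}\label{thm:general}
Let $z_0\in\C$, and let $z_1,\dots,z_N$ be the zeros of $f(z)$ other than $z_0$. There are disjoint neighborhoods $U_0,\dots,U_N,U_\infty$ of $z_0,\dots,z_N,\infty$, which can be taken arbitrarily small, such that for all sufficiently small $\eps>0$ the function $F(z)$ is regular, has all its zeros in these neighborhoods, and satisfies the following.
\begin{itemize}
\item[(i)] If $z_0$ is a pole of $R(z)$, then $U_0$ contains no zero. Otherwise let $n\ge1$ be the order of the zero of $h$ at $0$. Then $U_0$ contains exactly $n$ sense-preserving and exactly $n-1-\ind(z_0;f)$ sense-reversing zeros.
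\item[(ii)] For $1\le k\le N$, the set $U_k$ contains exactly $\nu(z_k)$ zeros, and $|\nu(z_k)-p|\le1$ for the corresponding multiplicity $p$. If $z_k$ is regular, then $U_k$ contains one zero, which has the sense of $z_k$.
\item[(iii)] If $R(z)$ is not exceptional, then $U_\infty$ contains no zero. Otherwise it contains exactly $\nu(\infty)\le2$ zeros, where $\nu(\infty)$ is defined after \eqref{eq:phiinf}.
\end{itemize}
\end{thm}

Thus the number of zeros near $z_0$ is exactly $1$ if $f(z_0)\ne0,\infty$, exactly $2$ at a sense-preserving zero, and exactly $2n$ at a sense-reversing zero. All lower bounds in \cite[Theorems~3.1 and~3.14]{SLL} are therefore equalities. At a singular zero the number is $3-\ind(z_0;f)\in\{2,3,4\}$.

\begin{proof}
For each zero $\zeta$ of $\Phi$ we take the neighborhood $\omega(D(0,\delta))$. Here $\delta$ is so small that $\omega$ is conformal on a larger disk and $\phi_j'\ne0$ on $(0,\delta]$ for all $j$. For small $\eps>0$, the equation $\phi_j(s)=\eps$ has one solution in $(0,\delta)$ if the first nonzero coefficient of $\phi_j$ is positive, and none otherwise. So the neighborhood contains exactly $\nu(z_0+\zeta)$ zeros of $F$. At such a zero $h'\ne0$, and
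\[
\frac{d\Phi}{d\tau}=\frac{(-1)^j\phi_j'(s)}{p\,s^{p-1}},\qquad \phi_j'(s)>0 .
\]
By Lemma~\ref{lem:sense} the zero is sense-preserving for odd $j$ and sense-reversing for even $j$.

(i) If $z_0$ is a pole of $R(z)$, then $|\Phi|$ is bounded below by a positive constant near $0$. Otherwise $\zeta=0$ is a zero of $\Phi$ with $p=n$. For the $n$ odd values of $j$ we have $\phi_j(s)=|\omega(se^{i\pi j/n})|^2+s^n>0$. Hence $U_0$ contains exactly $n$ sense-preserving zeros. Let $n_-$ be the number of sense-reversing ones. For small $\eps$ the functions $F$ and $f$ have the same winding on $\partial U_0$. Since $F$ has a simple pole at $z_0$, the argument principle gives $n-n_--1=\ind(z_0;f)$.

(ii) Let $\zeta=z_k-z_0\ne0$. If $p=1$, then $0\le\nu(z_k)\le2$. If $p\ge2$, then $\phi_j'(0)=2\re(\conj\zeta\,\omega'(0)e^{i\pi j/p})$. These numbers form $p$ pairs $\phi_j'(0)=-\phi_{j+p}'(0)$, of which at most one vanishes. Hence $|\nu(z_k)-p|\le1$. If $z_k$ is regular, then $J(\zeta)\ne0$ by Lemma~\ref{lem:sense} with $\eps=0$. So $\Phi$ is a diffeomorphism near $\zeta$, and the last claim follows.

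(iii) If $R(z)$ is not of the form \eqref{eq:infty}, then $|\Phi(w)|\ge\big||w|^2-|h(w)|\big|\to\infty$ for $w\to\infty$. So assume \eqref{eq:infty}, choose $\kappa$ with $\kappa^2=\alpha_1$, and put $v=\kappa w$. Then
\[
h=v^2+\mu v+\alpha_{-1}+O(v^{-1}),\qquad \mu=\conj\kappa\alpha_0+\kappa z_0-\conj{\kappa z_0}.
\]
The equation $h=s^{-2}$ defines a conformal coordinate $s$ near infinity, with
\[
v(s)=\frac1s-\frac\mu2+\Big(\frac{\mu^2}{8}-\frac{\alpha_{-1}}2\Big)s+O(s^2).
\]
The function $\Phi$ is real only for real or imaginary $s$. For imaginary $s\to0$ it tends to $+\infty$. For real $s$ it is the convergent Laurent series
\begin{equation}\label{eq:phiinf}
\phi(s)=|v(s)|^2-s^{-2}=-\frac{\re\mu}{s}+\frac{(\re\mu)^2}{2}-\re\alpha_{-1}+O(s),
\end{equation}
which does not vanish identically. Now $\re\mu=\re(\conj\kappa\alpha_0)$ is zero if and only if $\alpha_0+\alpha_1\conj{\alpha_0}=0$. If $R(z)$ is not exceptional, $\phi$ is therefore bounded away from $0$ near $s=0$, and there is no zero in $U_\infty$ for small $\eps$. If $R(z)$ is exceptional, $\phi$ is a power series with $\phi(0)=0$. Let $\nu(\infty)$ be the number of the two series $\phi(s)$ and $\phi(-s)$ whose first nonzero coefficient is positive. As above, $U_\infty$ contains exactly $\nu(\infty)$ zeros, and they are regular.

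Outside the chosen neighborhoods $|\Phi|$ has a positive lower bound, by compactness. So there are no further zeros for small $\eps$.
\end{proof}

As an application we find the points at which a small pole preserves extremality. That the condition below is sufficient is known from \cite{SLL,SLLb}.

\begin{cor}
Let $R(z)$ be extremal, and let $z_0$ not be a pole. For sufficiently small $\eps>0$, the function $R(z)+\eps/(z-z_0)$ is extremal if and only if $f(z_0)=0$ and $R'(z_0)=0$.
\end{cor}

\begin{proof}
An extremal $R(z)$ of degree $d$ is bounded at infinity, and $f(z)$ is regular \cite[Theorems~1.1 and~3.1]{LSL15}. By Theorem~\ref{thm:general}, $F(z)$ has $5d-6+2n$ zeros if $z_0$ is a sense-reversing zero, and $5d-4$ zeros otherwise. The maximal number for degree $d+1$ is $5d$. It is attained exactly when $n=3$, and it excludes $n>3$.
\end{proof}

\section{Examples and extensions}\label{sec:examples}

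\subsection{More than $2n$ zeros}

For $z_0=0$ and
\[
R(z)=\frac{z^3/6+z^2/20}{z^4-1/10}
\]
we have $n=3$, but eight zeros are observed numerically for $\eps=0.1$ in \cite[Section~4.2]{SLL}. Proposition~\ref{prop:lower} explains this. For $|w|=\frac12$ and $y=|w^4-\frac1{10}|^{-1}$ we have $\re\frac{w^4}{w^4-1/10}=\frac12-\frac{39}{12800}y^2$, and so
\[
\re h(w)\le\tfrac1{12}-\tfrac{39}{76800}y^2+\tfrac{1}{160}y\le\tfrac4{39},\qquad \re\Phi(w)\ge\tfrac{23}{156}>0.147 .
\]
The function $h$ has a triple zero at $0$ and a simple zero at $-0.3$. Taking $t=\sqrt\eps$, we obtain at least six zeros in $D(0,\frac12)$ for $0<\eps\le0.147$, and at least eight for $0.09<\eps\le0.147$.

\subsection{Singular zeros and zeros from infinity}

Let $z_0=0$. The following functions show what can happen without the assumptions of~\cite{SLL}.

For $R(z)=z+z^2$ the point $z_0$ is a singular zero. Near $0$, the function $h(w)=w^2+w^3$ is positive only on the real axis, where $\Phi(w)=-w^3$. So exactly three zeros are created.

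For odd $p\ge3$ and the polynomial $R(z)=(1+(z-1)^p)/z$, the point $z_1=1$ is a singular zero. We can take $\omega(s)=1+s$, and then $\phi_j'(0)=2\cos(\pi j/p)\ne0$. So $z_1$ splits into exactly $p$ zeros.

The function $R(z)=z^4/(z^3+1)$ is exceptional, and $\Phi(w)=w^2/(w^3+1)$ for real $w$. So $F(z)$ has a real zero that is asymptotic to $1/\eps$.

\subsection{Complex residues}

A heuristic argument in \cite[Section~4.5]{SLL} suggests that no zeros are created if $\eps$ stays away from the positive real axis. The next result proves this and locates the transition.

\begin{thm}
Assume \eqref{eq:taylor} with $n\ge3$. There are a disk $D$ around $z_0$ and a constant $C$ such that the following holds for all sufficiently small $\eps\in\C\setminus\{0\}$. If $\re\eps\le0$, then $F(z)$ has no zero in $D$. If $\re\eps=\lambda^2$ with $\lambda>0$, then $F(z)$ has at most $2n$ zeros in $D$. It has exactly $2n$ if $|\im\eps|<(|c|-C\lambda)\lambda^n$, and none if $|\im\eps|>(|c|+C\lambda)\lambda^n$.
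\end{thm}

\begin{proof}
Choose $D$ such that $|h'(w)|<2|w|$ for $w\ne0$ in $D$. Then $\re\Phi$ increases strictly from $0$ along each radius. This settles the case $\re\eps\le0$, and shows that each radius contains at most one point with $\re\Phi=\lambda^2$.

Write $h(w)=w^ng(w)$ and $w=\lambda ue^{i\theta}$. The equation $\re\Phi=\lambda^2$ becomes
\[
u^2-\lambda^{n-2}u^n\re\big(e^{in\theta}g(\lambda ue^{i\theta})\big)=1 .
\]
By the implicit function theorem it has a smooth solution $u(\lambda,\theta)$ for small $|\lambda|$, which is $2\pi$-periodic in $\theta$ and satisfies $u(0,\theta)=1$. The zeros of $F$ in $D$ thus correspond to the solutions $\theta$ modulo $2\pi$ of
\[
H(\lambda,\theta):=u^n\im\big(e^{in\theta}g(\lambda ue^{i\theta})\big)=-\lambda^{-n}\im\eps .
\]
The function $H$ is smooth, and $H(0,\theta)=|c|\sin(n\theta+\arg c)$ has $2n$ critical points, all nondegenerate. For small $\lambda$, the function $H(\lambda,\cdot)$ therefore has exactly $2n$ critical points. They are alternately maxima and minima, with values $\pm|c|+O(\lambda)$. The claims follow.
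\end{proof}

\subsection{Poles of higher order}

Let $F_k(z)=f(z)+\eps/(z-z_0)^k$ with $k\ge2$. In all experiments reported in \cite[Section~4.6]{SLL}, exactly $k+\ind(z_0;f)$ zeros were created for small $\eps$. This is often true, but not always.

\begin{thm}
Let $z_0$ not be a pole of $R(z)$, and let $D$ be a sufficiently small disk around $z_0$.
\begin{itemize}
\item[(i)] If $f(z_0)\ne0$ or $|R'(z_0)|\notin[\frac{k-1}{k+1},1]$, then for all sufficiently small $\eps\in\C\setminus\{0\}$ the function $F_k(z)$ has exactly $k+\ind(z_0;f)$ zeros in $D$, all sense-preserving.
\item[(ii)] If $f(z_0)=0$ and $\frac{k-1}{k+1}<|R'(z_0)|<1$, then there are arbitrarily small $\eps\in\C\setminus\{0\}$ for which $F_k(z)$ has at least $k+\ind(z_0;f)+2$ zeros in $D$.
\end{itemize}
\end{thm}

\begin{proof}
For small $\eps$ the functions $F_k$ and $f$ have the same winding on $\partial D$. Hence the indices of the zeros of $F_k$ in $D$ add up to $k+\ind(z_0;f)$. At a zero we have $\eps=-w^kf(z)$, so the derivative of the analytic part of $F_k$ equals
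\[
L(w)=R'(z)+kf(z)/w,
\]
which does not depend on $\eps$. If $f(z_0)\ne0$, then $L(w)\to\infty$ for $w\to0$. If $f(z_0)=0$, then
\[
L(w)=(k+1)R'(z_0)-k\,\conj w/w+O(|w|).
\]
In case (i) it follows that $|L|>1$ for all $w\ne0$ in $D$, so all zeros have index $+1$.

In case (ii) choose a small $w$ with $R'(z_0)w^2>0$, and set $\eps=-w^kf(z_0+w)$. Then $|L(w)|=\big|(k+1)|R'(z_0)|-k\big|+O(|w|)<1$, so $z_0+w$ is a zero of index $-1$. The indices of the other zeros add up to $k+\ind(z_0;f)+1$, and each is at most $1$.
\end{proof}

For example, let $R(z)=z/2+z^2$, $z_0=0$ and $k=2$. We may take $w>0$ in the proof of (ii). So for every small $\eps>0$ at least three zeros are created, although $k+\ind(0;f)=1$.

\section{Conclusions and outlook}\label{sec:conclusions}

We have shown that the lower bounds of S\`ete, Luce and Liesen are exact for small $\eps>0$, and that the perturbed function is then always regular. At a sense-reversing zero we have determined the largest range of $\eps$ on which the count $2n$ holds for all functions with given $(n,\rho,M,a)$. The extreme cases are the two functions $R_\pm$.

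Some questions remain. For an individual function the count may persist beyond $\eps_0$. For $\eps_-\le\eps<\eps_+$ we have only proved lower bounds, and we do not know the largest possible number of zeros. Our results for complex residues and for poles of higher order are asymptotic, and the latter omit zeros with $|R'(z_0)|\in\{\frac{k-1}{k+1},1\}$. It would be interesting to find sharp ranges of $\eps$ in these settings as well.

\begin{thebibliography}{99}

\bibitem{BHJR} P.~M. Bleher, Y.~Homma, L.~L. Ji and R.~K.~W. Roeder, Counting zeros of harmonic rational functions and its application to gravitational lensing, \emph{Int. Math. Res. Not.} (2014); arXiv:1206.2273.

\bibitem{Dieu} J.~Dieudonn\'e, Recherches sur quelques probl\`emes relatifs aux polyn\^omes et aux fonctions born\'ees d'une variable complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 48 (1931), 247--358.

\bibitem{Garnett} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

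\bibitem{KN06} D.~Khavinson and G.~Neumann, On the number of zeros of certain rational harmonic functions, \emph{Proc. Amer. Math. Soc.} 134 (2006), 1077--1085.

\bibitem{KN08} D.~Khavinson and G.~Neumann, From the fundamental theorem of algebra to astrophysics: a ``harmonious'' path, \emph{Notices Amer. Math. Soc.} 55 (2008), 666--675.

\bibitem{LZ} J.~Liesen and J.~Zur, How constant shifts affect the zeros of certain rational harmonic functions, \emph{Comput. Methods Funct. Theory} 18 (2018), 583--607.

\bibitem{LS} R.~Luce and O.~S\`ete, The index of singular zeros of harmonic mappings of anti-analytic degree one, arXiv:1701.03847.

\bibitem{LSL14} R.~Luce, O.~S\`ete and J.~Liesen, Sharp parameter bounds for certain maximal point lenses, \emph{Gen. Relativ. Gravit.} 46 (2014); arXiv:1312.4778.

\bibitem{LSL15} R.~Luce, O.~S\`ete and J.~Liesen, A note on the maximum number of zeros of $r(z)-\conj z$, \emph{Comput. Methods Funct. Theory} 15 (2015); arXiv:1410.0134.

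\bibitem{Rhie} S.~H. Rhie, $n$-point gravitational lenses with $5(n-1)$ images, arXiv:astro-ph/0305166.

\bibitem{SLL} O.~S\`ete, R.~Luce and J.~Liesen, Perturbing rational harmonic functions by poles, \emph{Comput. Methods Funct. Theory} 15 (2015), 9--35; arXiv:1403.0906.

\bibitem{SLLb} O.~S\`ete, R.~Luce and J.~Liesen, Creating images by adding masses to gravitational point lenses, \emph{Gen. Relativ. Gravit.} 47 (2015); arXiv:1405.2785.

\bibitem{SZ} O.~S\`ete and J.~Zur, Number and location of pre-images under harmonic mappings in the plane, \emph{Ann. Fenn. Math.} 46 (2021), 225--247.

\end{thebibliography}

\end{document}
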